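\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\defin}[1]{\textbf{\textit{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{classthm*}{Classification Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{claim}{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\title[Classifiability without almost finiteness]{Topologically free actions of solvable groups and wreath products have classifiable crossed products}
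\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joseph showed that a minimal, topologically free action of an amenable group on the Cantor set need not be almost finite, so the usual route to $\cZ$-stability is closed for such actions. We prove that the crossed product is nevertheless $\cZ$-stable when the group is infinite and virtually solvable, is an amenable wreath product over an infinite group, or is amenable with an infinite locally finite normal subgroup. For these groups, an action on a finite-dimensional compact metrizable space has a classifiable crossed product if and only if it is minimal and topologically free. Nothing more is assumed about the stabilizers.

The proof rests on a criterion valid for all amenable groups: it is enough to find large matrix algebras that are approximately central for one normal subgroup. The passage to the whole group uses a central limit argument in place of Rokhlin towers.
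\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic problem at the border of dynamics and operator algebras is to decide which crossed products are covered by the following outcome of the Elliott program.

\begin{classthm*}[{\cite[Cor.~D]{CETWW}}]
The Elliott invariant is a complete invariant for the $\Cstar$-algebras in the UCT class that are unital, separable, simple, nuclear and $\cZ$-stable.
\end{classthm*}

We call these algebras \defin{classifiable}. Let a countable amenable group $G$ act on a compact metrizable space $X$. The action is \defin{topologically free} if the points with trivial stabilizer are dense. The crossed product $C(X)\rtimes G$ is always unital, separable, nuclear and in the UCT class \cite{Tu}. It is simple exactly when the action is minimal and topologically free \cite{AS}. Thus only $\cZ$-stability is in doubt. We refer to \cite{Gardella} for a recent survey.

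For free actions, the main tool is Kerr's almost finiteness. It implies $\cZ$-stability in the minimal case \cite{Kerr}, and it is equivalent to the small boundary property together with dynamical comparison \cite{KerrSzabo}. Kerr and Naryshkin established it for free actions of elementary amenable groups on finite-dimensional spaces \cite{KerrNaryshkin}, and Glasner and Liu recently did so for all infinite amenable groups \cite{GL}. Gardella, Geffen, Gesing, Kopsacheilis and Naryshkin extended much of the theory to actions that are essentially free for every invariant measure \cite{GGGKN}.

Topologically free actions behave differently. Joseph \cite{Joseph} found minimal, topologically free Cantor actions of $\Z\wr\Z$ and similar groups in which a nontrivial element fixes a set of positive measure. Such actions are called \defin{allosteric}, and they are never almost finite. He asked whether allosteric actions of mean dimension zero have classifiable crossed products. The answer is yes for his own profinite examples \cite{GGGKN} and for related examples of Hirshberg and Wu \cite{HW}, but both proofs use the particular form of the action. The same two papers treat all topologically free minimal actions of finitely generated groups of polynomial growth on finite-dimensional spaces. Those groups have no allosteric action. We know of no published result covering all minimal, topologically free Cantor actions of a group that does have one, even for $\Z\wr\Z$. Our main theorem gives such a result for a large class of groups.

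\begin{thm}\label{thm.main}
Let $G$ be a countably infinite amenable group of one of the following kinds.
\begin{enumerate}[label=(\roman*)]
\item $G$ is virtually solvable, or more generally has an infinite solvable normal subgroup.
\item $G$ has an infinite locally finite normal subgroup.
\item $G$ is a wreath product $K\wr\Lambda$ with $K$ nontrivial and $\Lambda$ infinite.
\end{enumerate}
Let $G$ act on a finite-dimensional compact metrizable space $X$. Then $C(X)\rtimes G$ is classifiable if and only if the action is minimal and topologically free.
\end{thm}

This answers Joseph's question in finite dimension for every action of the amenable groups considered in \cite{Joseph}, and of the amenable wreath products in \cite{HW}. It has the following further consequence.

\begin{cor}\label{cor.hirsch}
The conclusion of Theorem \ref{thm.main} holds for every countably infinite elementary amenable group of finite Hirsch length.
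\end{cor}

\begin{proof}
By \cite{HL}, such a group $G$ has a locally finite normal subgroup $L$ with $G/L$ virtually solvable. If $L$ is infinite, we are in case (ii). If $L$ is finite, its centralizer has finite index in $G$ and is a central extension of a virtually solvable group, so we are in case (i).
\end{proof}

Theorem \ref{thm.main} comes from a statement with no restriction on the dimension. Let $\Sub(G)\subseteq\{0,1\}^G$ be the compact space of subgroups of $G$, and write $C_N(E)$ for the centralizer of $E$ in $N$.

\begin{df}\label{df.large}
A normal subgroup $N\trianglelefteq G$ has \defin{large centralizers} if, for every finite set $E\subseteq N$, every limit in $\Sub(G)$ of conjugates of $C_N(E)$ is infinite.
\end{df}

The small boundary property and weak comparison are defined in Section \ref{sec.comparison}. The latter follows from dynamical comparison.

\begin{thm}\label{thm.general}
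Let $G$ be a countable amenable group with an infinite normal subgroup that is locally finite or has large centralizers. Let $G\curvearrowright X$ be a minimal, topologically free action on a compact metrizable space. If the action has the small boundary property and weak comparison, then $C(X)\rtimes G$ is $\cZ$-stable.
\end{thm}

For these groups, then, small boundaries and comparison still imply $\cZ$-stability, although by \cite{Joseph} they do not imply almost finiteness. We do not settle Joseph's question in full: we need the normal subgroup, and in infinite dimension we assume more than mean dimension zero.

\medskip

Let us outline the proof. Write $A=C(X)\rtimes G$ and $B=C(X)\rtimes N$, where $N$ is the normal subgroup. In Section \ref{sec.towers} we build matrix algebras that are approximately central in $B$ and fill up everything except a small part of $X$. There is no reason for them to commute with the stabilizers in $G$. Section \ref{sec.criterion} shows, for any normal subgroup of any amenable group, that their existence already makes $A$ $\cZ$-stable. To prove this we construct a second family of matrix algebras in $B$, which are approximately $G$-invariant but leave a remainder that is only small in trace. The first family is then used to compare this remainder with a small open set. Both constructions glue together solutions obtained one trace at a time. The gluing uses invariant partitions of unity, which we produce in Section \ref{sec.partitions} from a martingale central limit argument.

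Several ideas come from earlier work. Passing from a normal subgroup to the whole group follows Naryshkin's extension theorem for free actions \cite{Naryshkin}. Matching tiles of the same type goes back to \cite{CJKMST,Kerr}, and building towers in a direction that commutes with the stabilizers appears in \cite{GGGKN}. Gluing over traces is the method of \cite{CETWW}, made equivariant by Szab\'o and Wouters \cite{SWGamma}. For simple $\cZ$-stable algebras, invariant partitions of unity follow from the equivariant $\cZ$-stability theorem of the recent preprint \cite{OpenAI}. The algebras we need are not simple, so we give a direct proof, without claiming priority for its method. Section \ref{sec.comparison} adapts arguments of Lindenstrauss \cite{Lindenstrauss} and Kerr and Szab\'o \cite{KerrSzabo} to non-free actions.

\section{Small boundaries and dynamical comparison}\label{sec.comparison}

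From now on, $G$ is a countably infinite amenable group acting minimally on an infinite compact metric space $X$. All orbits are infinite and no point is isolated. Let $\Prob_G(X)$ be the compact convex set of invariant Borel probability measures. They have no atoms. A closed set $Z\subseteq X$ is \defin{$\delta$-small} if $\mu(Z)<\delta$ for all $\mu\in\Prob_G(X)$. We use three standard facts, which follow from minimality and weak$^*$ compactness.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Closed sets of sufficiently small diameter are $\delta$-small. Every $\delta$-small set has a $\delta$-small closed neighborhood.
\item\label{S2} If $V$ is open and nonempty, then $\inf_{\mu\in\Prob_G(X)}\mu(V)>0$.
\item\label{S3} If $Z$ is $\delta$-small and $F\subseteq G$ is a sufficiently invariant F{\o}lner set, then $|\{g\in F: gx\in Z\}|<\delta|F|$ for all $x\in X$.
\end{enumerate}

\begin{df}
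For $Z$ closed and $V$ open, write $Z\prec V$ if there are open sets $O_1,\dots,O_n$ covering $Z$ and elements $g_1,\dots,g_n\in G$ such that the $g_iO_i$ are pairwise disjoint subsets of $V$. The action has
\begin{itemize}
\item \defin{weak comparison} if for every nonempty open set $V$ there is $\delta>0$ such that $Z\prec V$ for every $\delta$-small set $Z$;
\item the \defin{small boundary property} if $X$ has a basis of open sets whose boundaries are null for every invariant measure.
\end{itemize}
\end{df}

Dynamical comparison asks that $Z\prec V$ whenever $\mu(Z)<\mu(V)$ for all $\mu\in\Prob_G(X)$. By \ref{S2} it implies weak comparison. We need the following theorem, which assumes neither minimality nor freeness.

\begin{thm}[Glasner--Liu \cite{GL}]\label{thm.GL}
Let $G$ act on a nonempty compact zero-dimensional space. Let $S,V$ be nonempty clopen sets with $\nu(S)<\nu(V)$ for every invariant probability measure $\nu$. Then $S$ has a finite clopen partition whose pieces have pairwise disjoint translates in $V$.
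\end{thm}

\begin{prop}\label{prop.finitedim}
If $X$ is finite-dimensional, the action has the small boundary property and weak comparison.
\end{prop}

\begin{proof}
Let $d=\dim X$. Call a closed set \emph{thin} if, for some $n$, it meets every orbit in at most $n$ points. Translates, closed subsets and finite unions of thin sets are thin.

\begin{claim}\label{claim.basis}
The open sets with thin boundary form a basis.
\end{claim}

\begin{cproof}
Fix $g_0,\dots,g_d\in G$ and a compact set $K$ such that the $g_iK$ are pairwise disjoint. Consider the functions $f\in C(X,\R)$ for which $x\mapsto(f(g_0x),\dots,f(g_dx))$ has no zero on $K$. They form an open set. This set is dense: since $\dim K\leq d$, every map $K\to\R^{d+1}$ is a uniform limit of maps omitting $0$, and perturbations of $f$ on the disjoint sets $g_iK$ extend to $X$.

The open set where $g_0x,\dots,g_dx$ are distinct is a countable union of such sets $K$. By Baire's theorem, the functions whose zero set meets every orbit in at most $d$ points are dense. Given an open set $U$ and $x\in U$, take such a function with $f(x)>0$ and $f<0$ outside $U$. Then $\{f>0\}$ is the required neighborhood of $x$.
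\end{cproof}

\begin{claim}\label{claim.thin}
If $Z$ is thin and $V$ is open and nonempty, then $Z\prec V$.
\end{claim}

\begin{cproof}
Suppose that $Z$ meets every orbit in at most $n$ points, and put $J=n(d+1)^2+1$. Choose disjoint nonempty open sets $V_1,\dots,V_J\subseteq V$. By minimality there are closed sets $Z_1,\dots,Z_m$ with union $Z$ and multiplicity at most $d+1$, and elements $g_{i,j}$ with $g_{i,j}Z_i\subseteq V_j$.

We construct, by induction on $i$, closed sets $Z_{i,1},\dots,Z_{i,J}$ with union $Z_i$ and multiplicity at most $d+1$, so that all the sets $g_{i,j}Z_{i,j}$ are pairwise disjoint. Let $T$ be the union of the sets $g_{i',j}Z_{i',j}$ with $i'<i$. It is closed and meets every orbit in at most $n(d+1)^2$ points. For $z\in Z_i$, the $J$ points $g_{i,j}z$ are distinct, so one of them is outside $T$. Hence the relatively open sets $\{z\in Z_i:g_{i,j}z\notin T\}$ cover $Z_i$. Let $(Z_{i,j})_j$ be a closed shrinking of this cover with multiplicity at most $d+1$. This completes the induction, and small neighborhoods of the $Z_{i,j}$ show that $Z\prec V$.
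\end{cproof}

By Claim \ref{claim.thin} and \ref{S1}, thin sets are null for every invariant measure. Claim \ref{claim.basis} then gives the small boundary property.

Let $\mathfrak A$ be the Boolean algebra of subsets of $X$ generated by the translates of a countable basis of open sets with thin boundary. Its members have thin boundary. An invariant probability measure $\nu$ on the Stone space of $\mathfrak A$ is an invariant finitely additive measure on $\mathfrak A$. Continuous functions are uniform limits of $\mathfrak A$-simple functions, so $\nu$ defines some $\mu\in\Prob_G(X)$ with $\mu(\operatorname{int}S)\leq\nu(S)\leq\mu(\overline S)$ for $S\in\mathfrak A$. Thus $\nu(S)=\mu(S)$.

Given a nonempty open set $V$, choose disjoint nonempty open sets $V_1,V_2\subseteq V$ with $V_1\in\mathfrak A$, and let $\delta=\inf_\mu\mu(V_1)$. By \ref{S1}, a nonempty $\delta$-small set $Z$ lies in some $S\in\mathfrak A$ with $\delta$-small closure. Theorem \ref{thm.GL}, applied to the Stone space, partitions $S$ into finitely many sets $S_i\in\mathfrak A$ with pairwise disjoint translates in $V_1$. The set $Z$ is covered by the interiors of the $S_i$ and the thin set $\bigcup_i\partial S_i$. The latter is $\prec V_2$ by Claim \ref{claim.thin}, so $Z\prec V$.
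\end{proof}

\section{Invariant partitions of unity}\label{sec.partitions}

For the rest of the paper the action is also topologically free. Let $A=C(X)\rtimes G$, with canonical unitaries $u_g$, and put $\alpha_g=\operatorname{Ad}u_g$. Let $T(A)$ be the set of tracial states. Their restrictions to $C(X)$ are exactly the invariant measures. We write $\|x\|_{2,\tau}=\tau(x^*x)^{1/2}$ and $d_\tau(x)=\lim_n\tau(x^{1/n})$. Cuntz subequivalence is denoted by $\precsim$ and Cuntz classes by $[x]$.

Fix a free ultrafilter $\omega$. Let $A_\omega$ be the norm ultrapower of $A$, and let $A^\omega$ be its quotient by the ideal of sequences with $\lim_\omega\sup_{\tau\in T(A)}\|x_n\|_{2,\tau}=0$. A \defin{limit trace} on $A^\omega$ is one of the form $(x_n)\mapsto\lim_\omega\tau_n(x_n)$ with $\tau_n\in T(A)$. For a subalgebra $D\subseteq A$, the sequences in $D$ define subalgebras $D_\omega\subseteq A_\omega$ and $D^\omega\subseteq A^\omega$.

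Order zero maps are always completely positive and contractive. Those defined on $M_k$ correspond to $*$-homomorphisms on the cone $C_0((0,1])\otimes M_k$ \cite{WZ}, and they lift from $D_\omega$ to sequences of order zero maps into $D$ \cite{Loring}. We write $e_{ij}$ for matrix units.

\begin{df}\label{df.divisible}
A unital $G$-invariant $\Cstar$-subalgebra $D\subseteq A$ is \defin{divisible} if for every $k\geq1$, every finite set $\cF\subseteq D$ and every $\eps>0$, there is an order zero map $\psi:M_k\to A$ such that
\begin{itemize}
\item $\|[\psi(e_{ij}),x]\|<\eps$ for all $i,j$ and all $x\in\cF$,
\item $\tau(1-\psi(1))<\eps$ for all $\tau\in T(A)$,
\item $\psi(e_{i1})D\psi(e_{1i})\subseteq D$ for all $i$.
\end{itemize}
\end{df}

No invariance of $\psi$ under $G$ is required. The next proposition shows that invariance can be gained for the diagonal projections.

\begin{prop}\label{prop.partition}
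Let $D$ be divisible and let $(t_1,\dots,t_L)$ be a probability vector. There are $G$-invariant projections $p_1,\dots,p_L\in D^\omega\cap D'$ with sum $1$ such that
\[\tau(p_ly)=t_l\tau(y)\]
for all $y\in D$ and all limit traces $\tau$. They can be represented by sequences of pairwise orthogonal positive contractions in $D$.
\end{prop}

\begin{proof}
Fix a finite set $E\subseteq G$ and $0<\eps\leq1$. In this proof $\tau$ is an arbitrary limit trace and $\|\cdot\|_2=\|\cdot\|_{2,\tau}$. Note that $\tau\circ\alpha_g=\tau$.

\begin{claim}\label{claim.increment}
There is $R\geq1$ with the following property. For every separable unital $G$-invariant $\Cstar$-subalgebra $S\subseteq D^\omega$, there is a self-adjoint $z\in D^\omega\cap S'$ with $\|z\|\leq R$ such that, for all $\tau$, $y\in S$ and $s\in E$,
\[\tau(zy)=0,\qquad|\tau(z^2y)-\tau(y)|\leq8\eps\|y\|,\qquad\|\alpha_s(z)-z\|_2\leq5\eps.\]
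\end{claim}

\begin{cproof}
Choose a finite set $F\subseteq G$ with $|sF\triangle F|\leq\eps^2|F|$ for $s\in E$. Put $\delta=\eps^2/|F|$, choose an integer $K$ with $\eta\coloneqq1/K\leq\eps^2\delta$, and set $R=2\eta^{-1/2}$. These choices do not involve $S$.

Apply Definition \ref{df.divisible} coordinatewise to representatives of a dense sequence in $S$. This gives $K\times K$ matrix units $(e_{ij})$ in $A^\omega\cap S'$ with $\sum_ie_{ii}=1$ and $e_{i1}D^\omega e_{1i}\subseteq D^\omega$. Since $S$ and $D^\omega$ are invariant, the elements $e^g_{ij}\coloneqq\alpha_g(e_{ij})$ have the same properties. Define
\[a=\frac1{|F|}\sum_{g\in F}e^g_{11},\qquad w=(a+\delta)^{-1/2},\qquad m=\frac{\eta}{|F|}\sum_{g\in F}\sum_{i=1}^Ke^g_{i1}we^g_{1i},\]
and let $z=\eta^{-1/2}(aw-m)$. These are self-adjoint elements of $D^\omega\cap S'$. For fixed $g$, the terms $e^g_{i1}we^g_{1i}$ are pairwise orthogonal. Hence
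\begin{equation}\label{eq.m}
\|m\|\leq\eta\delta^{-1/2}\leq\eps\eta^{1/2}.
\end{equation}
As $\|aw\|\leq1$, we get $\|z\|\leq R$.

For $y\in S$, the trace property gives $\tau(e^g_{11}y)=\eta\tau(y)$ and $\tau(e^g_{i1}we^g_{1i}y)=\tau(e^g_{11}wy)$. Therefore
\[\tau(ay)=\eta\tau(y)\qquad\text{and}\qquad\tau(my)=\tau(awy).\]
The second identity says that $\tau(zy)=0$. The first says that $v\coloneqq(a/\eta)^{1/2}$ satisfies $\tau(v^2y)=\tau(y)$.

We now compare $z$ with $v$. By functional calculus,
\[(a^{1/2}-aw)^2\leq a-(aw)^2=\delta\,a(a+\delta)^{-1}.\]
Since $a$ is an average of $|F|$ projections of trace $\eta$, we have $\tau(a(a+\delta)^{-1})\leq d_\tau(a)\leq|F|\eta$. Thus $\|a^{1/2}-aw\|_2\leq\eps\eta^{1/2}$, and \eqref{eq.m} gives $\|z-v\|_2\leq2\eps$. It follows that
\[|\tau(z^2y)-\tau(y)|\leq\|z-v\|_2(\|z\|_2+\|v\|_2)\|y\|\leq8\eps\|y\|.\]
Finally, by the Powers--St{\o}rmer inequality,
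\[\|\alpha_s(v)-v\|_2^2\leq\eta^{-1}\tau(|\alpha_s(a)-a|)\leq\frac{|sF\triangle F|}{|F|}\leq\eps^2,\]
so $\|\alpha_s(z)-z\|_2\leq5\eps$.
\end{cproof}

\begin{claim}\label{claim.gauss}
There is a self-adjoint $\zeta\in D^\omega\cap D'$ such that, for all $\tau$, $s\in E$, $y\in D$ and $\lambda\in\R$, we have $\|\alpha_s(\zeta)-\zeta\|_2\leq5\eps$ and
\[\bigl|\tau(ye^{i\lambda\zeta})-e^{-\lambda^2/2}\tau(y)\bigr|\leq\eps\,(4\lambda^2+|\lambda|^3+\lambda^4)\|y\|.\]
\end{claim}

\begin{cproof}
Fix an integer $n\geq R^6/\eps^2$ and let $S_0=D$. Given $S_{j-1}$, let $z_j$ be provided by Claim \ref{claim.increment}, and let $S_j$ be generated by $S_{j-1}$ and the translates of $z_j$. The $z_j$ commute with one another. Put $\zeta=n^{-1/2}(z_1+\dots+z_n)$.

The element $\alpha_s(z_j)-z_j$ belongs to $S_j$. It is orthogonal to $S_{j-1}$ for the inner product given by $\tau$, because $S_{j-1}$ and $\tau$ are invariant. Hence
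\[\|\alpha_s(\zeta)-\zeta\|_2^2=\frac1n\sum_{j=1}^n\|\alpha_s(z_j)-z_j\|_2^2\leq25\eps^2.\]
Let $y_0=y$ and $y_j=y_{j-1}\exp(i\lambda z_j/\sqrt n)\in S_j$, so that $y_n=ye^{i\lambda\zeta}$. Expanding the exponential to second order and using Claim \ref{claim.increment}, we get
\[\bigl|\tau(y_j)-e^{-\lambda^2/2n}\tau(y_{j-1})\bigr|\leq\Bigl(\frac{4\eps\lambda^2}{n}+\frac{|\lambda|^3R^3}{n^{3/2}}+\frac{\lambda^4}{n^2}\Bigr)\|y\|.\]
Adding these $n$ estimates proves the claim.
\end{cproof}

Let $\gamma$ be the standard Gaussian measure and let $f$ be a smooth compactly supported function on $\R$. Write $f$ as a Fourier integral and use the inequality $\|e^{ix}-e^{ix'}\|_2\leq\|x-x'\|_2$ for self-adjoint $x,x'$. Claim \ref{claim.gauss} then gives a constant $C_f$, depending only on $f$, such that
\[\Bigl|\tau(f(\zeta)y)-\tau(y)\int f\,d\gamma\Bigr|\leq C_f\eps\|y\|,\qquad\|\alpha_s(f(\zeta))-f(\zeta)\|_2\leq C_f\eps.\]
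Choose such functions $f_1,\dots,f_L:\R\to[0,1]$ with disjoint supports, so that $\int f_l\,d\gamma$ and $\int f_l^2\,d\gamma$ are close to $t_l$. For $\eps$ small, $\tau(f_l(\zeta)-f_l(\zeta)^2)$ and $\tau(1-\sum_lf_l(\zeta))$ are small. So the pairwise orthogonal positive contractions $f_l(\zeta)$ satisfy all the required relations approximately, uniformly in $\tau$. Represent $\zeta$ by self-adjoint elements of $D$. A diagonal argument, in which $E$ exhausts $G$ and the errors tend to $0$, finishes the proof.
\end{proof}

\begin{cor}\label{cor.gluing}
Let $D$ be divisible, let $\mathcal D\subseteq D_+$ and let $\eps>0$. Suppose that for each $\tau\in T(A)$ there is $\Delta\in\mathcal D$ with $\tau(\Delta)<\eps$. Then there are $\Delta_1,\dots,\Delta_L\in\mathcal D$ and projections $p_1,\dots,p_L$ as in Proposition \ref{prop.partition} such that $\tau(\sum_lp_l\Delta_l)<\eps$ for every limit trace $\tau$.
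\end{cor}

\begin{proof}
By compactness, finitely many elements $\Delta_1,\dots,\Delta_L$ suffice for all $\tau\in T(A)$. The compact convex set $\{(\tau(\Delta_l))_l:\tau\in T(A)\}$ then misses $[\eps,\infty)^L$. Separating the two sets gives a probability vector $(t_l)$ with $\sum_lt_l\tau(\Delta_l)<\eps$ for all $\tau\in T(A)$. Apply Proposition \ref{prop.partition}.
\end{proof}

\section{A normal subgroup criterion for \texorpdfstring{$\cZ$}{Z}-stability}\label{sec.criterion}

\begin{thm}[Normal subgroup criterion]\label{thm.criterion}
Let $N\trianglelefteq G$ and $B=C(X)\rtimes N\subseteq A$. Assume that for every $k\geq1$, every finite set $\cF\subseteq B$, every $\eps>0$ and every nonzero $f\in C(X)_+$, there is an order zero map $\psi:M_k\to B$ such that
\begin{enumerate}
\item $\|[\psi(e_{ij}),x]\|<\eps$ for all $i,j$ and all $x\in\cF$,
\item $1-\psi(1)\precsim f$ in $A$.
\end{enumerate}
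Then $A$ is $\cZ$-stable.
\end{thm}

Every nonzero positive element of $A$ Cuntz dominates a nonzero element of $C(X)_+$ \cite[Lem.~7.9]{Phillips}. So for $N=G$ the assumption says that $A$ is tracially $\cZ$-absorbing. Hirshberg and Orovitz proved that this implies $\cZ$-stability for unital, separable, simple, nuclear algebras \cite[Thm.~4.1]{HO}. Our task is to pass from $N$ to $G$. We use the following theorem, where $\mathcal R$ is the hyperfinite $\mathrm{II}_1$ factor.

\begin{thm}[Szab\'o--Wouters \cite{SWMcDuff}]\label{thm.SW}
Let $M$ be a von Neumann algebra with separable predual such that $M\cong M\,\overline\otimes\,\mathcal R$. Every action $\alpha$ of a countable amenable group on $M$ is cocycle conjugate to $\alpha\otimes\mathrm{id}_{\mathcal R}$.
\end{thm}

In the next two lemmas, the assumption of Theorem \ref{thm.criterion} is in force.

\begin{lem}\label{lem.central}
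For every $k\geq1$ there is an order zero map $\varphi:M_k\to B_\omega\cap A'$ such that $1-\varphi(1)$ has image $0$ in $A^\omega$.
\end{lem}

\begin{proof}
Take $f$ supported in a set of small diameter. By \ref{S1} and the inequality $\tau(1-\psi(1))\leq d_\tau(f)$, we see that $B$ is divisible.

Fix finite sets $\cF\subseteq B$ and $E\subseteq G$, and $\eps>0$. For a family $x=(x_{ij})_{i,j\leq k}$ of contractions, let $\Delta(x)$ be the sum of the elements $y^*y$, where $y$ runs through the finite list
\[x_{ij}x_{i'j'}-\delta_{ji'}x_{ij'},\quad x_{ij}^*-x_{ji},\quad1-\sum_ix_{ii},\quad[x_{ij},b],\quad\alpha_s(x_{ij})-x_{ij}\]
with $b\in\cF$ and $s\in E$.

\begin{claim}\label{claim.local}
For each $\tau\in T(A)$ there is such a family $x$ in $B$ with $\tau(\Delta(x))<\eps$.
\end{claim}

\begin{cproof}
Let $M$ be the von Neumann algebra generated by $B$ in the GNS representation of $\tau|_B$. It is finite, it is injective since $B$ is nuclear, and $\alpha$ extends to it. It contains approximate unital systems of matrix units of every size, so it has no type I summand. Hence $M\cong M\,\overline\otimes\,\mathcal R$ by \cite{Connes}.

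By Theorem \ref{thm.SW}, $M$ can be identified with $M\,\overline\otimes\,\mathcal R$ so that $\alpha_g$ becomes $\operatorname{Ad}v_g\circ(\alpha_g\otimes\mathrm{id})$ for some unitaries $v_g$. Write $\mathcal R$ as an infinite tensor power of $M_k$ (for $k\geq2$; the case $k=1$ is trivial). The matrix units of the $n$-th factor are asymptotically central. In particular they asymptotically commute with each $v_g$, so they are asymptotically invariant. Approximate them by contractions in $B$, using Kaplansky's theorem.
\end{cproof}

Corollary \ref{cor.gluing} gives families $x^1,\dots,x^L$ and invariant projections $p_l\in B^\omega\cap B'$. The family $x=\sum_lp_lx^l$ satisfies $\Delta(x)=\sum_lp_l\Delta(x^l)$. So $\tau(\Delta(x))<\eps$ for every limit trace. A diagonal argument now gives $k\times k$ matrix units in $B^\omega$ that sum to $1$ and commute with $B$ and with every $u_g$.

It remains to lift them, which we do as in \cite{KR}. Choose lifts $x_{ij}\in B_\omega$. Let $C$ be the separable invariant $\Cstar$-algebra they generate together with $B$, and let $I$ be the kernel of $C\to B^\omega$. Take an approximate unit of $I$ that is quasicentral in $C$, and average it over F{\o}lner sets. A diagonal argument gives a $G$-invariant positive contraction $e\in B_\omega\cap C'$, with image $0$ in $B^\omega$, such that $(1-e)I=0$. The elements $x_{ij}$ are invariant matrix units commuting with $B$, modulo $I$. Hence $\varphi(e_{ij})=(1-e)x_{ij}$ defines an order zero map into $B_\omega\cap A'$, and $1-\varphi(1)=e$.
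\end{proof}

\begin{lem}\label{lem.small}
For every nonzero $f\in C(X)_+$ there is $\delta>0$ with the following property. If $e\in B$ is a positive contraction and $\tau(e)<\delta$ for all $\tau\in T(A)$, then $(e-\frac12)_+\precsim f$ in $A$.
\end{lem}

\begin{proof}
Choose nonzero positive contractions $b,b'\in C(X)$ with disjoint supports in $\{f>0\}$, so that $[b]+[b']\leq[f]$. Let $\delta=\frac14\inf_\mu\int b\,d\mu>0$. Let $e$ be as in the statement and put $e_1=(e-\frac12)_+$.

\begin{claim}\label{claim.average}
There are a nonempty finite set $F\subseteq G$ and $n\geq1$ such that
\[n\sum_{g\in F}[\alpha_g(e_1)]\leq n\sum_{g\in F}[\alpha_g(b)]\qquad\text{in the Cuntz semigroup of }B.\]
\end{claim}

\begin{cproof}
Since $N$ is normal, composing a $G$-invariant trace on $B$ with the canonical conditional expectation $A\to B$ gives a trace on $A$. So $\sigma(b-4e)>0$ for every invariant $\sigma\in T(B)$. Limits of F{\o}lner averages of traces are invariant. Hence, for a sufficiently invariant right F{\o}lner set $F$,
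\[\sum_{g\in F}\sigma(\alpha_g(b-4e))>0\qquad\text{for all }\sigma\in T(B).\]
The same argument with point evaluations shows that $\sum_{g\in F}\alpha_g(b)$ is invertible. Put $x=\bigoplus_{g\in F}\alpha_g((e-\frac14)_+)$ and $y=\bigoplus_{g\in F}\alpha_g(b)$. Then $y$ is full and $d_\sigma(x)<d_\sigma(y)$ for all $\sigma\in T(B)$.

We conclude in the usual way. If $d$ is a normalized dimension function on $B$, its lower semicontinuous regularization comes from a quasitrace \cite{BH,Rordam}, which is a trace $\sigma$ since $B$ is exact \cite{Haagerup}. So $d((x-\frac14)_+)\leq d_\sigma(x)<d_\sigma(y)\leq d(y)$. As $y$ is full, \cite[Prop.~2.1]{OPR} gives $n$ with $n[(x-\frac14)_+]\leq n[y]$.
\end{cproof}

Let $K=n|F|$. We now cancel the factor $K$. Orbits meet $\{b'>0\}$ in infinitely many points, so there is $c\in C(X)_+$ of norm $1$ with $(2K+1)[c]\leq[b']$.

For every separable set $S\subseteq B_\omega$, there is an order zero map $\psi:M_K\to B_\omega\cap S'$ with $1-\psi(1)\precsim c$ in $A_\omega$. To see this, apply the assumption coordinatewise with the function $(c-\frac12)_+$, obtaining maps $\psi_j$. Choose $r_j\in A$ such that $r_j^*(c-\frac12)_+r_j$ is within $1/j$ of $1-\psi_j(1)$. The sequence $s_j=(c-\frac12)_+^{1/2}r_j$ is bounded, and $1-\psi(1)=s^*\min(2c,1)s$.

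If a positive element $x$ commutes with such a map $\psi$, then $x\psi(\cdot)$ is a multiple of an order zero map. Hence, in the Cuntz semigroup of $A_\omega$,
\begin{equation}\label{eq.divide}
K[x\psi(e_{11})]\leq[x]\leq K[x\psi(e_{11})]+[c].
\end{equation}
Choose one such map $\psi$ commuting with $B$. The maps $\psi_g=\alpha_g^{-1}\circ\psi$ also commute with $B$ and satisfy $1-\psi_g(1)\precsim c$. Choose a second map $\psi'$ commuting with $B$ and with all the $\psi_g$. Write $p,p_g,p'$ for the images of $e_{11}$ under $\psi,\psi_g,\psi'$. For $x\in B_+$, two applications of \eqref{eq.divide} give
\[[xp']\leq K[xp'p_g]+[c]\leq[xp_g]+[c].\]
In the same way $[xp_g]\leq[xp']+[c]$. Conjugating by $u_g$ shows that $[xp_g]=[\alpha_g(x)p]$. Since $p$ commutes with $B$, multiplication by $p$ preserves the inequality of Claim \ref{claim.average}. Therefore
\begin{align*}
[e_1]&\leq K[e_1p']+[c]\\
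&\leq n\sum_{g\in F}[\alpha_g(e_1)p]+(K+1)[c]\\
&\leq n\sum_{g\in F}[\alpha_g(b)p]+(K+1)[c]\\
&\leq K[bp']+(2K+1)[c]\leq[b]+[b']\leq[f].
\end{align*}
So $e_1\precsim f$ in $A_\omega$, and hence in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.criterion}]
Fix $k$ and a nonzero $f\in C(X)_+$. Lift the map $\varphi$ of Lemma \ref{lem.central} to order zero maps $\varphi_n:M_k\to B$, and put $e_n=1-\varphi_n(1)$. Then $\lim_\omega\sup_{\tau\in T(A)}\tau(e_n)=0$. Apply the order zero functional calculus \cite{WZ} with the function $t\mapsto\min(2t,1)$. The resulting maps $\varphi_n'$ are still asymptotically central in $A$ along $\omega$, and $1-\varphi_n'(1)=2(e_n-\frac12)_+$. By Lemma \ref{lem.small}, $1-\varphi'_n(1)\precsim f$ for $\omega$-almost every $n$. So $A$ is tracially $\cZ$-absorbing, and therefore $\cZ$-stable \cite{HO}.
\end{proof}

\section{Almost central towers}\label{sec.towers}

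In this section we assume the small boundary property and build the maps needed for Theorem \ref{thm.criterion}. We first draw a consequence of topological freeness.

\begin{lem}\label{lem.orbits}
Let $L\leq G$ be a subgroup such that every limit of conjugates of $L$ is infinite. Then every $L$-orbit in $X$ is infinite.
\end{lem}

\begin{proof}
Suppose that $|Lx|=n$ is finite. Choose $g_i\in G$ such that $g_ix$ converges to a point $x_0$ with trivial stabilizer and $g_iLg_i^{-1}$ converges to a subgroup $L_\infty$. Take $n+1$ distinct elements of $L_\infty$. For large $i$ they lie in $g_iLg_i^{-1}$, so two of them agree at $g_ix$. Some fixed pair does so for infinitely many $i$ and hence agrees at $x_0$, a contradiction.
\end{proof}

\begin{df}
A \defin{$k$-tower} is a family $h=(h_c)_{c\in G^k}$ of continuous functions $X\to[0,1]$, only finitely many of them nonzero, such that the functions $\alpha_{c_i}(h_c)$, for $c\in G^k$ and $i\leq k$, are pairwise orthogonal. It is \defin{$\eps$-narrow} if $\dist(c_ix,c_jx)<\eps$ whenever $h_c(x)>0$.
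\end{df}

By orthogonality, a $k$-tower defines an order zero map $\psi_h:M_k\to A$ by
\[\psi_h(e_{ij})=\sum_cu_{c_i}h_cu_{c_j}^*.\]
We have $\psi_h(1)=\sum_{c,i}\alpha_{c_i}(h_c)$ and $\psi_h(e_{i1})C(X)\psi_h(e_{1i})\subseteq C(X)$. If $h$ is $\eps$-narrow and $f\in C(X)$, then
\begin{equation}\label{eq.narrow}
\|[\psi_h(e_{ij}),f]\|\leq\sup\{|f(x)-f(y)|:\dist(x,y)<\eps\}.
\end{equation}

Let $\mathfrak B$ be the $G$-invariant Boolean algebra of Borel sets whose boundary is null for every invariant measure. It contains finite partitions of $X$ into sets of arbitrarily small diameter.

\begin{lem}\label{lem.divisible}
The subalgebra $C(X)$ is divisible.
\end{lem}

\begin{proof}
Fix $k$ and $\eps>0$. Choose a finite partition $\cP\subseteq\mathfrak B$ into sets of diameter less than $\eps$, and put $\eta=\eps/(2k|\cP|)$. By \ref{S1} and \ref{S3}, there are a finite refinement $\cQ\subseteq\mathfrak B$ of $\cP$ and a finite set $F\subseteq G$ such that $|\{g\in F:gx\in Q\}|<\eta|F|$ for all $x\in X$ and $Q\in\cQ$.

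List all pairs consisting of a tuple $c\in F^k$ and distinct cells $Q_1,\dots,Q_k\in\cQ$ that lie in a common cell of $\cP$. Start with $Y=X$ and treat these pairs in turn. For each one, put $S=\bigcap_ic_i^{-1}(Y\cap Q_i)$ and remove the disjoint sets $c_1S,\dots,c_kS$ from $Y$. At the end, for all $x\in X$ and $P\in\cP$, the set $Fx\cap Y\cap P$ meets fewer than $k$ cells of $\cQ$. So $|\{g\in F:gx\in Y\}|\leq\frac\eps2|F|$ for all $x$, and $\mu(Y)\leq\frac\eps2$ for every invariant $\mu$.

The sets $S$ belong to $\mathfrak B$. Replace each indicator function $1_S$ by a continuous function $X\to[0,1]$ that vanishes off $S$ and equals $1_S$ outside a small neighborhood of $\partial S$. Add those functions that belong to the same tuple $c$. By \ref{S1}, we obtain an $\eps$-narrow $k$-tower $h$ with $\int(1-\psi_h(1))\,d\mu<\eps$ for every invariant $\mu$. In view of \eqref{eq.narrow}, this proves the lemma.
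\end{proof}

\begin{prop}\label{prop.towers}
Let $N\trianglelefteq G$ be infinite, and either locally finite or with large centralizers. Let $B=C(X)\rtimes N$. For every $k\geq1$, every finite set $\cF\subseteq B$ and all $\eps,\delta>0$, there is an order zero map $\psi:M_k\to B$ such that
\begin{enumerate}
\item $\|[\psi(e_{ij}),x]\|<\eps$ for all $i,j$ and all $x\in\cF$,
\item $1-\psi(1)\precsim f_1\oplus f_2$, where $f_1,f_2\in C(X)_+$ vanish outside $\delta$-small sets.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\cF=\cF_0\cup\{u_s:s\in E\}$, where $\cF_0\subseteq C(X)$ is finite and $E\subseteq N$ is finite, symmetric and contains the identity. Choose $\beta>0$ such that each function in $\cF_0$ varies by less than $\eps/3$ on sets of diameter at most $\beta$.

\medskip
\noindent\emph{First case: $N$ has large centralizers.} Let $H=\langle E\rangle$ and $C=C_N(E)$. By Lemma \ref{lem.orbits}, all $C$-orbits are infinite. Call a $k$-tower $h$ \emph{admissible} if it is $\beta$-narrow and $h_c=0$ for $c\notin C^k$. Its defect is
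\[\Delta(h)=1-\psi_h(1)+\sum_{s\in E}\sum_c|\alpha_s(h_c)-h_c|\in C(X)_+.\]

\begin{claim}\label{claim.measure}
For all $\mu\in\Prob_G(X)$ and $\eta>0$ there is an admissible tower $h$ with $\int\Delta(h)\,d\mu<\eta$.
\end{claim}

\begin{cproof}
We ignore $\mu$-null sets. The orbit relation of the amenable group $H$ is hyperfinite \cite{CFW}. So it has a Borel subrelation $\sim$ with finite classes such that $\sum_{s\in E}\mu\{x:sx\not\sim x\}<\eta/4$. Fix a finite Borel partition $\cP$ of $X$ into sets of diameter less than $\beta$. Split a Borel transversal of $\sim$ into countably many Borel sets $D_t$, each with a finite set $F_t\subseteq H$ such that
\begin{itemize}
\item the class of each $x\in D_t$ is $F_tx$,
\item for each $w\in F_t$, the set $wD_t$ lies in one cell of $\cP$.
\end{itemize}
The $C$-orbits are infinite and $\mu$ is invariant. By Poincar\'e recurrence, the $C$-orbit relation restricted to $D_t$ has infinite classes. It therefore has a Borel subrelation whose classes have exactly $k$ elements \cite[Prop.~7.4]{KM}. In other words, there are Borel sets $D_{t,c}$, indexed by the tuples $c\in C^k$ whose first entry is the identity, such that the sets $c_iD_{t,c}$ partition $D_t$.

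Put $S_c=\bigcup_tF_tD_{t,c}$. Since $C$ commutes with $H$, we have $c_iF_tx=F_tc_ix$. This has two consequences. The sets $c_iS_c$ are unions of $\sim$-classes and partition $X$. For $y\in S_c$, the points $c_1y,\dots,c_ky$ lie in one cell of $\cP$. The first consequence gives
\[\sum_{s\in E}\sum_c\mu(sS_c\triangle S_c)<\eta/2.\]
Keep finitely many tuples $c$ carrying nearly all of the measure, and approximate each remaining $S_c$ from inside by a compact set $Z_c$. The compact sets $c_iZ_c$ are pairwise disjoint. Let $h_c:X\to[0,1]$ be continuous, equal to $1$ on $Z_c$ and supported in a small neighborhood of $Z_c$. If these approximations are close enough, $h$ is as required.
\end{cproof}

\begin{claim}\label{claim.uniform}
For every $\eta>0$ there is an admissible tower $h$ with $\int\Delta(h)\,d\mu<\eta$ for all $\mu\in\Prob_G(X)$.
\end{claim}

\begin{cproof}
By Lemma \ref{lem.divisible}, Claim \ref{claim.measure} and Corollary \ref{cor.gluing}, there are admissible towers $h^1,\dots,h^L$ and invariant projections $p_l\in C(X)^\omega$ with sum $1$ such that $\tau(\sum_lp_l\Delta(h^l))<\eta/2$ for every limit trace. Represent the $p_l$ by pairwise orthogonal functions $p_{l,n}:X\to[0,1]$, and put
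\[h^{(n)}_c=\sum_lh^l_c\prod_{i=1}^k\alpha_{c_i}^{-1}(p_{l,n}).\]
Each $h^{(n)}$ is an admissible tower. The sequence $(h^{(n)}_c)_n$ represents $\sum_lp_lh_c^l$, so $(\Delta(h^{(n)}))_n$ represents $\sum_lp_l\Delta(h^l)$. Hence $h^{(n)}$ works for $\omega$-almost every $n$.
\end{cproof}

We now make the tower almost invariant in norm. Choose an integer $m>4/\eps$ and $\eta>0$ with $2(1+km|E|^m)\eta<\delta$. Let $h$ be given by Claim \ref{claim.uniform}. With $|w|$ the word length in $H$ with respect to $E$, put
\[h'_c(x)=\inf_{w\in H}\Bigl(h_c(wx)+\frac{|w|}m\Bigr).\]
Only the elements with $|w|\leq m$ matter, so $h_c'$ is continuous. We have $\|\alpha_s(h'_c)-h'_c\|\leq1/m$ for $s\in E$, and
\[0\leq h_c-h'_c\leq\sum_{|w|\leq m}|h_c-\alpha_w(h_c)|.\]
It follows that $\int(1-\psi_{h'}(1))\,d\mu<(1+km|E|^m)\eta<\delta/2$ for every invariant $\mu$.

Let $h''_c=\min(1,2h'_c)$, which is again an admissible tower, and let $\psi=\psi_{h''}$. This map takes values in $B$. The function $1-\psi(1)$ vanishes outside $\{\psi_{h'}(1)\leq\frac12\}$, which is $\delta$-small. For $s\in E$, since $s$ commutes with $C$,
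\[u_s\psi(e_{ij})u_s^*-\psi(e_{ij})=\sum_cu_{c_i}\bigl(\alpha_s(h''_c)-h''_c\bigr)u_{c_j}^*.\]
The positive parts of the functions $\alpha_s(h''_c)-h''_c$ form a tower, and so do the negative parts. The sum therefore has norm at most $4/m<\eps$. Together with \eqref{eq.narrow}, this settles the first case.

\medskip
\noindent\emph{Second case: $N$ is locally finite.} Let $N_1=\langle E\rangle$. Choose a finite $N_1$-invariant partition $\cP\subseteq\mathfrak B$ into nonempty sets of diameter less than $\beta$. Put $r=k|\cP||N_1|$ and fix an integer $M>\max(r,r/\delta)$.

All $N$-orbits are infinite by Lemma \ref{lem.orbits}. By compactness, there are a finite group $N_1\leq N_2\leq N$ and $\beta'>0$ such that every $N_2$-orbit contains $M$ points at mutual distance greater than $\beta'$. Choose a finite $N_2$-invariant partition $\cQ\subseteq\mathfrak B$ that refines $\cP$ and has nonempty cells of diameter less than $\beta'$. Every $N_2$-orbit in $\cQ$ has at least $M$ cells. Let $W$ be a union of cells containing exactly $r$ cells from each such orbit. Then $\overline W$ is $\delta$-small.

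Consider the finite-dimensional algebras $D_1=C(\cP)\rtimes N_1\subseteq D_2=C(\cQ)\rtimes N_2$. In each simple summand of $D_2$, round the multiplicity of each irreducible representation of $D_1$ down to a multiple of $k$. This gives a $*$-homomorphism $\rho:M_k\to D_2\cap D_1'$ such that $1-\rho(1)$ has rank at most $k\dim D_1=r$ in each summand. The projection $1_W$ has rank at least $r$ in each summand, so $1-\rho(1)\precsim1_W$ in $D_2$.

By \ref{S1}, there is an $N_2$-invariant continuous function $h:X\to[0,1]$ that vanishes on the boundaries of the cells of $\cQ$ and equals $1$ outside a $\delta$-small set. The formula $\theta(1_Qu_n)=(h1_Q)u_n$ defines an order zero map $\theta:D_2\to B$. Let $\psi=\theta\circ\rho$. It commutes with $u_s$ for $s\in N_1$, and with the functions that are constant on the cells of $\cP$. Each element of $\cF_0$ is within $\eps/3$ of such a function, so (1) holds. Finally,
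\[1-\psi(1)=(1-h)+\theta(1-\rho(1))\precsim(1-h)\oplus h1_W,\]
which gives (2).
\end{proof}

\section{Proof of the main theorem}\label{sec.main}

\begin{proof}[Proof of Theorem \ref{thm.general}]
The space $X$ is infinite, since $G$ is infinite and some stabilizer is trivial. We check the assumption of Theorem \ref{thm.criterion}. Let $f\in C(X)_+$ be nonzero, and choose disjoint nonempty open sets $V_1,V_2\subseteq\{f>0\}$. By weak comparison, there is $\delta>0$ such that $Z\prec V_1$ and $Z\prec V_2$ for every $\delta$-small set $Z$. Let $\psi,f_1,f_2$ be given by Proposition \ref{prop.towers} for this $\delta$. Cutting $f_i$ with a partition of unity and translating the pieces disjointly into $V_i$, we see that $f_i$ is Cuntz subequivalent in $A$ to a function supported in $V_i$. Hence $1-\psi(1)\precsim f_1\oplus f_2\precsim f$, and Theorem \ref{thm.criterion} applies.
\end{proof}

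\begin{proof}[Proof of Theorem \ref{thm.main}]
A classifiable crossed product is simple, so the action is minimal and topologically free. For the converse, by Proposition \ref{prop.finitedim} and Theorem \ref{thm.general}, it is enough to find an infinite normal subgroup that is locally finite or has large centralizers. In case (ii) there is nothing to do.

In case (i), $G$ has an infinite solvable normal subgroup. Let $N$ be the last infinite term of its derived series. Then $N$ is normal in $G$ and has finite commutator subgroup, so its conjugacy classes are finite. For a finite set $E\subseteq N$, the group $C_N(E)$ therefore has some finite index $r$ in $N$. Its conjugates are subgroups of $N$ of index $r$, so their limits have index at most $r$ in $N$ and are infinite.

In case (iii), let $N=\bigoplus_\Lambda K$. A finite set $E\subseteq N$ is supported on some finite number $r$ of coordinates. Conjugation by $G$ permutes the factors of $N$, so each conjugate of $C_N(E)$ contains all but at most $r$ of them. The same holds for every limit of conjugates, which is therefore infinite.
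\end{proof}

\begin{thebibliography}{CJKMST18}

\bibitem[AS94]{AS}
R.~J. Archbold and J.~S. Spielberg.
\newblock Topologically free actions and ideals in discrete $\Cstar$-dynamical systems.
\newblock {\em Proc. Edinb. Math. Soc.}, 37:119--124, 1994.

\bibitem[BH82]{BH}
B.~Blackadar and D.~Handelman.
\newblock Dimension functions and traces on $\Cstar$-algebras.
\newblock {\em J. Funct. Anal.}, 45:297--340, 1982.

\bibitem[CETWW21]{CETWW}
J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White, and W.~Winter.
\newblock Nuclear dimension of simple $\Cstar$-algebras.
\newblock {\em Invent. Math.}, 224:245--290, 2021.

\bibitem[CJKMST18]{CJKMST}
C.~T. Conley, S.~C. Jackson, D.~Kerr, A.~S. Marks, B.~Seward, and R.~D. Tucker-Drob.
\newblock F{\o}lner tilings for actions of amenable groups.
\newblock {\em Math. Ann.}, 371:663--683, 2018.

\bibitem[Con76]{Connes}
A.~Connes.
\newblock Classification of injective factors.
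\newblock {\em Ann. of Math. (2)}, 104:73--115, 1976.

\bibitem[CFW81]{CFW}
A.~Connes, J.~Feldman, and B.~Weiss.
\newblock An amenable equivalence relation is generated by a single transformation.
\newblock {\em Ergodic Theory Dynam. Systems}, 1:431--450, 1981.

\bibitem[Gar26]{Gardella}
E.~Gardella.
\newblock Classifiability of crossed products.
\newblock arXiv:2610.06586, 2026.

\bibitem[GGGKN24]{GGGKN}
E.~Gardella, S.~Geffen, R.~Gesing, G.~Kopsacheilis, and P.~Naryshkin.
\newblock Essential freeness, allostery and $\cZ$-stability of crossed products.
\newblock arXiv:2405.04343, 2024.

\bibitem[GL26]{GL}
E.~Glasner and C.~Liu.
\newblock Comparison and almost finiteness for actions of amenable groups.
\newblock arXiv:2609.23702, 2026.

\bibitem[Haa14]{Haagerup}
U.~Haagerup.
\newblock Quasitraces on exact $\Cstar$-algebras are traces.
\newblock {\em C. R. Math. Acad. Sci. Soc. R. Can.}, 36:67--92, 2014.

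\bibitem[HL92]{HL}
J.~A. Hillman and P.~A. Linnell.
\newblock Elementary amenable groups of finite Hirsch length are locally-finite by virtually-solvable.
\newblock {\em J. Austral. Math. Soc. Ser. A}, 52:237--241, 1992.

\bibitem[HO13]{HO}
I.~Hirshberg and J.~Orovitz.
\newblock Tracially $\cZ$-absorbing $\Cstar$-algebras.
\newblock {\em J. Funct. Anal.}, 265:765--785, 2013.

\bibitem[HW23]{HW}
I.~Hirshberg and J.~Wu.
\newblock Long thin covers and nuclear dimension.
\newblock arXiv:2308.12504, 2023.

\bibitem[Jos23]{Joseph}
M.~Joseph.
\newblock Amenable wreath products with non almost finite actions of mean dimension zero.
\newblock arXiv:2301.07616, 2023.

\bibitem[KM04]{KM}
A.~S. Kechris and B.~D. Miller.
\newblock {\em Topics in orbit equivalence}.
\newblock Lecture Notes in Math. 1852, Springer, 2004.

\bibitem[Ker20]{Kerr}
D.~Kerr.
\newblock Dimension, comparison, and almost finiteness.
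\newblock {\em J. Eur. Math. Soc.}, 22:3697--3745, 2020.

\bibitem[KN21]{KerrNaryshkin}
D.~Kerr and P.~Naryshkin.
\newblock Elementary amenability and almost finiteness.
\newblock arXiv:2107.05273, 2021.

\bibitem[KS20]{KerrSzabo}
D.~Kerr and G.~Szab\'o.
\newblock Almost finiteness and the small boundary property.
\newblock {\em Comm. Math. Phys.}, 374:1--31, 2020.

\bibitem[KR14]{KR}
E.~Kirchberg and M.~R{\o}rdam.
\newblock Central sequence $\Cstar$-algebras and tensorial absorption of the Jiang--Su algebra.
\newblock {\em J. Reine Angew. Math.}, 695:175--214, 2014.

\bibitem[Lin95]{Lindenstrauss}
E.~Lindenstrauss.
\newblock Lowering topological entropy.
\newblock {\em J. Anal. Math.}, 67:231--267, 1995.

\bibitem[Lor97]{Loring}
T.~A. Loring.
\newblock {\em Lifting solutions to perturbing problems in $\Cstar$-algebras}.
\newblock Fields Institute Monographs 8, Amer. Math. Soc., 1997.

\bibitem[Nar23]{Naryshkin}
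P.~Naryshkin.
\newblock Group extensions preserve almost finiteness.
\newblock arXiv:2304.02456, 2023.

\bibitem[Ope26]{OpenAI}
OpenAI.
\newblock Equivariant Jiang--Su stability for amenable actions in the unital stably finite case.
\newblock Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[OPR12]{OPR}
E.~Ortega, F.~Perera, and M.~R{\o}rdam.
\newblock The corona factorization property, stability, and the Cuntz semigroup of a $\Cstar$-algebra.
\newblock {\em Int. Math. Res. Not.}, 2012(1):34--66, 2012.

\bibitem[Phi14]{Phillips}
N.~C. Phillips.
\newblock Large subalgebras.
\newblock arXiv:1408.5546, 2014.

\bibitem[R{\o}r92]{Rordam}
M.~R{\o}rdam.
\newblock On the structure of simple $\Cstar$-algebras tensored with a UHF-algebra, II.
\newblock {\em J. Funct. Anal.}, 107:255--269, 1992.

\bibitem[SW24]{SWMcDuff}
G.~Szab\'o and L.~Wouters.
\newblock Dynamical McDuff-type properties for group actions on von Neumann algebras.
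\newblock {\em J. Inst. Math. Jussieu}, 23, 2024.

\bibitem[SW25]{SWGamma}
G.~Szab\'o and L.~Wouters.
\newblock Equivariant property Gamma and the tracial local-to-global principle for $\Cstar$-dynamics.
\newblock {\em Anal. PDE}, 18, 2025.

\bibitem[Tu99]{Tu}
J.-L. Tu.
\newblock La conjecture de Baum--Connes pour les feuilletages moyennables.
\newblock {\em $K$-Theory}, 17:215--264, 1999.

\bibitem[WZ09]{WZ}
W.~Winter and J.~Zacharias.
\newblock Completely positive maps of order zero.
\newblock {\em M\"unster J. Math.}, 2:311--324, 2009.

\end{thebibliography}

\end{document}
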